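\documentclass[12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\gog}{\mathfrak{g}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}

\title[A Short Proof of Effective Uniqueness]{A Short Proof of Effective Uniqueness of the Maximal Entropy Measure on $p$-adic Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a$ be an $\Ad$-diagonalizable element of a $p$-adic algebraic group whose action on a finite volume quotient is exponentially mixing. R\"uhr bounded the distance of an $a$-invariant probability measure $\mu$ from Haar measure by the square root of its entropy deficit. We give an elementary proof, which also improves the dependence on the test function. By Jensen's inequality, the square root of the density of $\mu$ on a finite partition is almost invariant under $a$. By mixing at a single time, it is then almost constant.
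\end{abstract}

\maketitle

\section{Statement of the Result}

Let $G$ be the group of $\bQ_p$-points of an algebraic $\bQ$-subgroup of $\SL_m$. We assume that $G$ is unimodular of dimension $d$ and that $\Gamma<G$ is a lattice, and we write $m_X$ for the $G$-invariant probability measure on $X=\Gamma\backslash G$. Inner products and norms of functions are taken with respect to $m_X$. Fix $a\in G$ such that $\Ad_a$ is diagonalizable over $\bQ_p$ and has an eigenvalue of absolute value different from one. It acts on $X$ by $Tx=xa^{-1}$, and $h_\mu(a)$ is the entropy of $T$ for an invariant measure $\mu$.

Let $\|\cdot\|$ be the maximum norm on matrices and let $K_l=\{g\in G:\|g-I\|\le p^{-l}\}$, $l\ge0$, be the congruence subgroups. A function $f:X\to\bR$ is \emph{smooth} if it is invariant under some $K_l$, and its \emph{level} $l_f$ is the least such $l$. Since $X$ is compact, these are the locally constant functions. As in \cite{ruhr}, we assume exponential mixing: there are $c,\alpha,\delta>0$ such that all smooth $f,g$ of level $l$ and integral zero satisfy
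\begin{equation}\label{mixing}
|\langle f\circ T^n,g\rangle|\le c\,p^{\alpha l}\|f\|_2\|g\|_2\|a\|^{-\delta n}\qquad\text{for } n\ge1.
\end{equation}

\begin{theo}\label{main}
There are constants $\kappa_0$ and $\kappa$, depending only on $a,\alpha,\delta,c$ and $X$, such that for every $a$-invariant Borel probability measure $\mu$ on $X$ and every smooth $f$,
\begin{align}
\left|\int f\,dm_X-\int f\,d\mu\right|
&\le\kappa_0\,(1+\alpha l_f)^{\frac12}\,\|f\|_\infty\,\bigl(h_{m_X}(a)-h_\mu(a)\bigr)^{\frac12}\label{sup}\\
&\le\kappa\,p^{(2\alpha+\frac d2)l_f}\,\|f\|_2\,\bigl(h_{m_X}(a)-h_\mu(a)\bigr)^{\frac12}.\label{ltwo}
\end{align}
\end{theo}

The bound \eqref{ltwo} is R\"uhr's theorem \cite[Theorem 1.1]{ruhr}. The proof shows that its factor $p^{2\alpha l_f}$ can be replaced by $(1+\alpha l_f)^{1/2}$. Values for the constants are given in \eqref{constants}. Our value of $\kappa$ differs from the one computed in \cite{ruhr}.

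Inequalities of this kind originate in Polo's thesis \cite{polo}, following an outline of Einsiedler, and the exponent $\frac12$ is due to Kadyrov \cite{kadyrov}. The proofs in \cite{kadyrov}, \cite{ruhr} and, for interval maps, \cite{pollicott} apply Pinsker's inequality to conditional measures and sum a series of errors. For Markov shifts there are also proofs by estimates on the pressure function \cite{rs}, by couplings \cite{ck} and by Gaussian concentration \cite{maxmud}. Khayutin \cite{khayutin} (for $S$-arithmetic quotients, with exponent $\frac12-\varepsilon$) and Kim and Mor \cite{km} (for real quotients) deduce such bounds from large deviation theorems.

\section{Outline of the Argument}

Write $\Delta=h_{m_X}(a)-h_\mu(a)$. We partition $X$ into the finitely many orbits of a small compact open subgroup adapted to $a$. Let $u\ge0$ be the function that is constant on these orbits and for which $u^2m_X$ gives each orbit the same mass as $\mu$ does. Then $\|u\|_2=1$, and Jensen's inequality for a finite sum yields
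\[
\langle u\circ T^n,u\rangle\ge e^{-n\Delta}.
\]
We apply \eqref{mixing} to $u-\int u\,dm_X$, at one time $n$ by which correlations have dropped to one half. This shows that the variance of $u$ is at most $2n\Delta$, and the Cauchy--Schwarz inequality finishes the proof.

In \cite{ruhr}, mixing is applied to the test function instead, in order to prove uniform equidistribution of thickened horospherical orbits. That step disappears here, together with the horospherical decomposition of $G$, the conditional measures, Pinsker's inequality and the telescoping series. No Markov property, transfer operator or large deviation bound takes their place. The only geometric input is the volume of a Bowen ball.

The square root device is known in probability. It underlies Avez's inequality between the entropy and the spectral radius of a random walk, see \cite{gmm}. It also underlies the bound for total variation by the Donsker--Varadhan information of a Markov process with a spectral gap, due to Guillin, L\'eonard, Wu and Yao \cite{glwy}; see \cite{ww} for discrete time. Section~\ref{proof} adapts these ideas, which we have not seen applied to the present problem. The adapted subgroups and the facts in Sections~\ref{coordinates}--\ref{entropy} are essentially those of \cite{ruhr}, and go back in spirit to Bowen \cite{bowen}. We prove them directly.

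\section{Exponential Coordinates on $p$-adic Lie Groups}\label{coordinates}

Let $\gog$ be the Lie algebra of $G$ and $A=\Ad_a$. Fix an eigenbasis of $A$, with eigenvalues $\lambda_1,\dots,\lambda_d$, and let $|\cdot|$ be the maximum norm on $\gog$ in this basis. By a \emph{ball} we mean a set $\{v\in\gog:|v|\le p^{-k}\}$ with $k\in\bZ$. From Lie theory we use only that the matrix exponential is an analytic isomorphism from a neighborhood of $0$ in $\gog$ onto a neighborhood of $I$ in $G$, with inverse $\log$ \cite[\S3.1]{pr}.

\begin{lemma}\label{chart}
For every sufficiently small ball $W$ the following hold.
\begin{enumerate}
\item[(i)] $\|\exp v-I\|=\|v\|\le1$ for all $v\in W$.
\item[(ii)] For every ball $B\subset W$, the set $\exp B$ is a compact open subgroup of $G$.
\item[(iii)] For every $x\in X$, the map $v\mapsto x\exp v$ is injective on $W$. There is a Haar measure $\vol$ on $\gog$ with $m_X(x\exp E)=\vol(E)$ for all $x\in X$ and all Borel sets $E\subset W$.
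\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\exp v-I=v+O(\|v\|^2)$ and the ultrametric inequality.

The map $\Phi(v,w)=\log\bigl(\exp(-v)\exp(v+w)\bigr)$ is analytic near $(0,0)$, and $\Phi(v,w)-w$ vanishes when $v=0$ and when $w=0$. Hence $\Phi(v,w)=w+O(|v||w|)$, and so $|\Phi(v,w)|=|w|$ on $W\times W$ if $W$ is small. For a ball $B\subset W$ and $v,v'\in W$ this gives
\[
(\exp v)^{-1}\exp v'\in\exp B\iff v'-v\in B.
\]
This proves (ii). It also shows that the left cosets of $\exp B$ in $\exp W$ are the sets $\exp(v+B)$, $v\in W$, which therefore all have the same Haar measure. As $B$ can be arbitrarily small, Haar measure on $G$ pulls back to a translation invariant measure on $W$.

Since $m_X$ is locally given by a Haar measure on $G$, part (iii) follows once $\exp W$ is known to act freely on $X$. We use the argument that \cite{ruhr} credits to Ratner. If $0\ne v\in W$ and $\exp v$ fixes $x$, then so do its powers $\exp(p^jv)\ne I$, which tend to $I$. This is impossible, because the stabilizer of $x$ is conjugate to the discrete group $\Gamma$.
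\end{proof}

Fix such a $W$ and a ball $L$ with $L\cup AL\subset W$, and put $U_l=\exp(p^lL)$ for $l\ge0$. Choose an integer $r\ge0$ with $K_r\subset\exp W$ and $\{v\in\gog:\|v\|\le p^{-r}\}\subset L$. These choices depend only on $G$ and $a$. By Lemma~\ref{chart}(i),
\begin{equation}\label{compare}
K_{l+r}\subset U_l\subset K_l\qquad\text{for all }l\ge0.
\end{equation}

\section{Bowen Balls and their Volume}

Let $\xi_l$ be the partition of $X$ into $U_l$-orbits. Each orbit has measure $\vol(p^lL)$, so there are $N_l=N_0p^{dl}$ of them, where $N_0=\vol(L)^{-1}$. Put
\[
\xi_l^n=\bigvee_{j=0}^nT^{-j}\xi_l\qquad\text{and}\qquad J=\prod_{i=1}^d\max(1,|\lambda_i|_p).
\]
Atoms of partitions are understood to be non-empty.

\begin{lemma}\label{volume}
For all $l,n\ge0$, every atom of $\xi_l^n$ has $m_X$-measure $N_l^{-1}J^{-n}$.
\end{lemma}

\begin{proof}
Let $B=p^lL$, $x\in X$ and $v\in B$. Then $T(x\exp v)=(Tx)\exp(Av)$ and $Av\in W$. By Lemma~\ref{chart}(iii), this point lies in the atom $(Tx)\exp B$ of $\xi_l$ if and only if $Av\in B$. By induction, the atom of $\xi_l^n$ containing $x$ is $x\exp E$, where
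\[
E=\{v\in\gog:A^jv\in B\text{ for }0\le j\le n\}.
\]
In the eigenbasis, $E$ is the box obtained from the cube $B$ by dividing its $i$th side length by $\max(1,|\lambda_i|_p)^n$. Thus $\vol(E)=J^{-n}\vol(B)$.
\end{proof}

\section{Entropy from a Single Partition}\label{entropy}

For a finite partition $\xi$ let $H_\mu(\xi)=-\sum_{C\in\xi}\mu(C)\log\mu(C)$ and $\xi^n=\bigvee_{j=0}^nT^{-j}\xi$. We use two textbook facts about an invariant probability measure $\mu$ \cite[Theorems 4.14 and 4.22]{walters}. First, the increments $H_\mu(\xi^{n+1})-H_\mu(\xi^n)$ decrease to $h_\mu(T,\xi)=\lim_n\frac1nH_\mu(\xi^n)$. Second, $h_\mu(T,\xi)$ tends to $h_\mu(a)$ along any refining sequence of finite partitions that generates the Borel $\sigma$-algebra. The sequence $(\xi_l)$ is of this kind, because its atoms form a basis of the topology.

\begin{prop}\label{growth}
We have $h_{m_X}(a)=\log J$, and every $a$-invariant probability measure $\mu$ satisfies
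\[
H_\mu(\xi_l^n)-H_\mu(\xi_l)\ge n\,h_\mu(a)\qquad\text{for all }l,n\ge0.
\]
\end{prop}

\begin{proof}
Let $k\ge l$. By Lemma~\ref{volume}, each atom of $\xi_l^n$ is the union of exactly $N_k/N_l$ atoms of $\xi_k^n$, whatever $n$ is. Therefore
\[
H_\mu(\xi_l^n)\le H_\mu(\xi_k^n)\le H_\mu(\xi_l^n)+\log(N_k/N_l).
\]
Divide by $n$, let $n\to\infty$, and then let $k\to\infty$. This gives $h_\mu(T,\xi_l)=h_\mu(a)$. The inequality follows by adding $n$ increments, and the value of $h_{m_X}(a)$ follows from $H_{m_X}(\xi_l^n)=\log(N_lJ^n)$.
\end{proof}

\section{Proof}\label{proof}

Let $\mu$ and $f$ be as in Theorem~\ref{main}, and put $l=l_f$ and $\Delta=\log J-h_\mu(a)$. Define $u:X\to\bR$ by
\[
u=\sqrt{N_l\,\mu(P)}\quad\text{on each atom }P\in\xi_l.
\]
The measures $u^2m_X$ and $\mu$ agree on the atoms of $\xi_l$. In particular $\|u\|_2=1$.

\subsection{High entropy makes $u$ almost invariant.}

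\begin{lemma}\label{key}
For all $n\ge1$ we have $\langle u\circ T^n,u\rangle\ge e^{-n\Delta}$. In particular $\Delta\ge0$.
\end{lemma}

\begin{proof}
For $C\in\xi_l^n$ let $C_0$ and $C_n$ be the atoms of $\xi_l$ containing $C$ and $T^nC$. On $C$, the function $(u\circ T^n)\,u$ equals $N_l\sqrt{\mu(C_0)\mu(C_n)}$. By Lemma~\ref{volume},
\[
\langle u\circ T^n,u\rangle=J^{-n}\sum_{C\in\xi_l^n}\sqrt{\mu(C_0)\mu(C_n)}.
\]
Discard the atoms with $\mu(C)=0$ and apply Jensen's inequality with weights $\mu(C)$:
\[
\log\sum_{C}\sqrt{\mu(C_0)\mu(C_n)}\ \ge\sum_{\mu(C)>0}\mu(C)\log\frac{\sqrt{\mu(C_0)\mu(C_n)}}{\mu(C)}=H_\mu(\xi_l^n)-H_\mu(\xi_l).
\]
The equality holds because $\mu$ is invariant, so that both $\sum\mu(C)\log\mu(C_0)$ and $\sum\mu(C)\log\mu(C_n)$ equal $-H_\mu(\xi_l)$. By Proposition~\ref{growth}, the right-hand side is at least $nh_\mu(a)$.
\end{proof}

\subsection{Mixing makes $u$ almost constant.}

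\begin{proof}[Proof of Theorem~\ref{main}]
We have $\|a\|\ge p$. Otherwise $a$ would lie in $\SL_m(\bZ_p)$, so $A$ would preserve $\|\cdot\|$ and every $|\lambda_i|_p$ would equal one. Let $n_0$ be the least positive integer with $cp^{\alpha r-\delta n_0}\le\frac12$, and put $n=n_0+\lceil\alpha l/\delta\rceil$. Then $cp^{\alpha(l+r)}\|a\|^{-\delta n}\le\frac12$.

Let $s=\int u\,dm_X$. The function $w=u-s$ has integral zero, $\|w\|_2^2=1-s^2$, and its level is at most $l+r$ by \eqref{compare}. Lemma~\ref{key} and \eqref{mixing} give
\[
1-n\Delta\le\langle u\circ T^n,u\rangle=s^2+\langle w\circ T^n,w\rangle\le s^2+\tfrac12(1-s^2),
\]
that is, $1-s^2\le2n\Delta$. By the Cauchy--Schwarz inequality,
\[
\|1-u^2\|_1\le\|1-u\|_2\,\|1+u\|_2=\sqrt{(2-2s)(2+2s)}\le\sqrt{8n\Delta}.
\]
By \eqref{compare}, $f$ is constant on the atoms of $\xi_l$. Hence
\[
\left|\int f\,dm_X-\int f\,d\mu\right|=\left|\int f\,(1-u^2)\,dm_X\right|\le\|f\|_\infty\sqrt{8n\Delta}.
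\]
Set
\begin{equation}\label{constants}
\kappa_0=\sqrt{8(n_0+1+\delta^{-1})}\qquad\text{and}\qquad\kappa=\kappa_0\sqrt{N_0}.
\end{equation}
Since $n\le(n_0+1+\delta^{-1})(1+\alpha l)$, we obtain \eqref{sup}. Finally, $|f|$ takes its maximum on a whole atom of measure $N_l^{-1}$, so $\|f\|_\infty\le\sqrt{N_0}\,p^{dl/2}\|f\|_2$. Together with $1+\alpha l\le e^{\alpha l}\le p^{4\alpha l}$, this gives \eqref{ltwo}.
\end{proof}

\end{document}
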